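# Uniform error bounds for the Born-Oppenheimer approximation in noninteger dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of the Born-Oppenheimer (BO) approximation for two identical atoms interacting resonantly with a third one in dimension $2<D<4$. For every mass ratio, dimension and angular momentum that supports the Efimov effect, the exact and BO scale parameters obey $-1/3<s_0^2-s_{\rm BO}^2<1$, and the constant $1/3$ is optimal. We obtain this difference in closed form at large mass imbalance, uniformly in the angular momentum. The full expansion in the mass ratio converges for $D=3$ and diverges in every other dimension. We also derive the asymptotic laws of the exact and BO critical dimensions, and the leading infidelity of the BO wave function.

**Keywords:** Efimov effect, Born-Oppenheimer approximation, error bounds, Bethe-Peierls boundary condition, noninteger dimensions

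## 1 Introduction

Three particles with resonant short-range forces can form an infinite geometric tower of bound states, as Efimov showed in 1970 [1,2]. Successive energies have the ratio $e^{2\pi/s_0}$, where $s_0$ is the scale parameter. The tower is denser when two particles are much heavier than the third, which allowed its scaling to be observed in Li-Cs mixtures [3]. Squeezing the trap can be modeled by a noninteger dimension $D$ [4], and the tower disappears below a mass-dependent critical dimension $D_c$ [5,6].

The exact zero-range solution follows from the Bethe-Peierls (BP) boundary condition [5,6]. The simpler BO treatment goes back to Fonseca, Redish and Shanley [7] and was extended to noninteger $D$ in Refs. [8,9]. Rosa, Frederico, Francisco, Krein and Yamashita [10] compared the two methods numerically, mainly for the $s$-wave states of $^7$Li-$^{87}$Rb$_2$. They found that the two scale parameters cross as $D$ decreases, and that the critical dimensions and wave functions differ appreciably.

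The closest analytical work is that of Castin and Tignone [11]. For fermions in $D=3$, they obtained the first correction to the BO result in two separate limits: large mass ratio at fixed angular momentum, and large angular momentum at fixed $s_0$. Basti, Ferretti and Teta [12] recently studied a three-dimensional zero-range model rigorously, taking the BO approximation as an assumption. In one dimension, where this system has no Efimov effect, the approximation has been justified [13] and its fidelity computed numerically [14]. We know of no error bound for the scale parameter at finite mass ratio, even for $D=3$.

Here we prove such a bound for all masses, dimensions and angular momenta (Theorem 1). We then find the first correction, which contains both limits of Ref. [11], and decide when the full expansion converges (Theorems 2 and 3). Theorems 4 and 5 treat the critical dimension and the wave function. Section 2 sets up the two methods, Section 3 contains the results and their proofs, and Section 4 summarizes them.

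## 2 Formalism

Two identical atoms of mass $m_A$ interact at unitarity with an atom of mass $m_B$, and not with each other. We consider the attractive channels, in which the angular momentum $L$ is even for bosons and odd for fermions. With $\mu_B=2m_Am_B/(2m_A+m_B)$, define

$$
\nu=\frac D2-1\in(0,1),\qquad \ell=L+\nu,\qquad C=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)},
$$

$$
\cos\alpha_0=\frac{m_A}{m_A+m_B},\qquad \mathcal M=\frac{m_A}{2\mu_B}=\frac{m_A}{2m_B}+\frac14=\frac14\cot^2\frac{\alpha_0}{2}. \tag{1}
$$

Below, $\psi$ is the digamma function and $\gamma$ is Euler's constant. Standard properties of special functions are taken from Refs. [15,16].

### 2.1 Bethe-Peierls Boundary Condition

We recall the known solution [5,6] in a form suited to estimates. Let $\rho\sin\alpha$ and $\rho\cos\alpha$ be the mass-scaled Jacobi distances of an $AB$ pair and of its spectator. A Faddeev component with binding wave number $q$ is

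$$\rho^{1-D}K_{is}(q\rho)\,(\sin\alpha)^{-2\nu}\,w\,Y_L .$$

In the variable $z=\tan\alpha$, the free Schrödinger equation becomes

$$
\mathcal Dw\equiv w''+\frac{1-2\nu}{z}\,w'=Qw,\qquad Q=\frac{s^2+1}{(1+z^2)^2}+\frac{\ell^2-\nu^2}{1+z^2}. \tag{2}
$$

We write $k^2=s^2+\ell^2$ and $k_0^2=Q(0)=k^2+1-\nu^2$. The solution that is regular at $\alpha=\pi/2$ and has $w(0)=1$ is positive:

$$
w\propto\cos^L\!\alpha\;{}_2F_1(b,\bar b;L+1+\nu;\cos^2\alpha),\qquad b=\frac{L+1+is}{2}.
$$

The hypergeometric connection formula gives

$$
w=U_1-\beta z^{2\nu}U_2,\qquad \beta=C\left|\frac{\Gamma(b+\nu)}{\Gamma(b)}\right|^2, \tag{3}
$$

where $U_{1,2}=1+O(z^2)$ are power series in $z^2$.

At unitarity, the BP condition says that the total wave function has no constant term when an $AB$ pair coalesces. The component of that pair contributes $-\beta$, and the other component is evaluated at $\alpha=\alpha_0$. With $z_0=\tan\alpha_0$, the condition is $\Lambda(s)=1$, where

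$$
\Lambda(s)=\frac{w(z_0)}{\beta\sin^{2\nu}\alpha_0}
=\frac{(\sin\alpha_0)^{-2\nu}}{|\Gamma(-\nu)|}\sum_{n\ge0}\frac{|\Gamma(b+n)|^2\cos^{L+2n}\alpha_0}{n!\,\Gamma(L+1+\nu+n)}. \tag{4}
$$

The series shows that $\Lambda$ increases strictly with $\mathcal M$ and decreases strictly to zero as $s$ grows. The Efimov effect therefore occurs exactly when $\Lambda(0)>1$, and $s_0$ is then the unique positive root.

### 2.2 Born-Oppenheimer Approximation

Let

$$
\mathcal K(x)=\frac{2(x/2)^\nu K_\nu(x)}{\Gamma(\nu)}=P(x)-C(x/2)^{2\nu}N(x),
$$

with $P={}_0F_1(;1-\nu;x^2/4)$ and $N={}_0F_1(;1+\nu;x^2/4)$. This function solves $\mathcal D\mathcal K=\mathcal K$. For heavy atoms at distance $R$, the light atom is bound with wave number $\kappa/R$, where $\Lambda_{\rm BO}(\kappa)=1$ and

$$
\Lambda_{\rm BO}(x)=\frac{\mathcal K(x)}{C(x/2)^{2\nu}}=\frac{2K_\nu(x)\,(2/x)^{\nu}}{|\Gamma(-\nu)|}. \tag{5}
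$$

The number $g=\kappa^2$ is the function $g(D)$ of Refs. [9,10], and the BO prediction is

$$
s_{\rm BO}^2=\mathcal Mg-\ell^2 . \tag{6}
$$

We allow $s_{\rm BO}^2$ to be negative. We also define

$$
h(x)=-x\frac{d\ln\Lambda_{\rm BO}}{dx}=\frac{xK_{\nu+1}(x)}{K_\nu(x)},\qquad \eta(x)=-\frac{x\mathcal K'(x)}{\mathcal K(x)}=h(x)-2\nu .
$$

**Lemma 1.**

(a) $\ln\Lambda_{\rm BO}$ is a decreasing convex function of $x^2$.

(b) $h(x)-x$ lies between $2\nu$ and $\nu+\frac12$.

(c) $\kappa<2/3$ for all $\nu$, and $\kappa<0.568$ for $\nu\le\frac12$.

*Proof.* Part (a) follows from $|\Gamma(-\nu)|\Lambda_{\rm BO}=\int_0^\infty t^{-1-\nu}e^{-t-x^2/4t}dt$.

For (b), use $K_\nu\propto x^{-1/2}e^{-x}\int_0^\infty e^{-t}[t(1+t/2x)]^{\nu-1/2}dt$. It gives $h=x+\nu+\frac12+(\nu-\frac12)\vartheta$, where $\vartheta\in(0,1)$ is an average of $t/(2x+t)$.

For (c), we must show that $C(x/2)^{2\nu}(1+N)>P$ at $x=2/3$. The series give $1+N\ge37/18$ and $(1-\nu)P<1.118-\nu$. By concavity, the mean of $\psi$ between $2-\nu$ and $1+\nu$ lies between its mean on $[1,2]$, which is zero, and $\psi(3/2)$. Hence

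$$(1-\nu)C=\Gamma(2-\nu)/\Gamma(1+\nu)\ge e^{-\psi(3/2)}>0.964 .$$

It remains to check that $1.98\cdot9^{-\nu}+\nu>1.118$. The minimum of the left side is $[1+\ln(1.98\ln9)]/\ln9>1.124$.

For $\nu\le\frac12$ we have $K_\nu\le K_{1/2}$. Moreover, $|\Gamma(-\nu)|=\Gamma(1-\nu)/\nu$ is log-convex and still decreasing at $\nu=\frac12$, so it is at least $2\sqrt\pi$. Thus $\Lambda_{\rm BO}(x)\le e^{-x}/x$ for $x\le2$, which gives $\kappa<0.568$. ∎

### 2.3 Comparison Functions

We connect Eqs. (4) and (5) by the classical tools of Sturm comparison and Liouville transformation [17].

Call a smooth positive function $W$ on $(0,\infty)$ *admissible* if $W=1-\beta_Wz^{2\nu}+O(z^2)$ at the origin, with $\beta_W>0$ and a differentiable remainder, and $W+z|W'|=O(z^\nu)$ at infinity. Set

$$\Lambda[W]=\frac{W(z_0)}{\beta_W\sin^{2\nu}\alpha_0}.$$

**Lemma 2.** If $W$ is admissible and $\mathcal DW\le QW$, then $w\le W$ and $\Lambda\le\Lambda[W]$. If $\mathcal DW\ge QW$, both conclusions are reversed.

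*Proof.* The Wronskian $J=z^{1-2\nu}(wW'-Ww')$ satisfies

$$
J'=z^{1-2\nu}w\,(\mathcal DW-QW),\qquad J(0)=2\nu(\beta-\beta_W),\qquad \Big(\frac Ww\Big)'=\frac{z^{2\nu-1}J}{w^2}. \tag{7}
$$

Since $w$ and $zw'$ are bounded, $J(\infty)=0$. In the first case $J'\le0$, so $J\ge0$. This gives $\beta\ge\beta_W$ and $W\ge w$. In the second case all signs are reversed. ∎

**A lower comparison function.** Put $z=\sinh\xi$, $p^2=k^2+(1-\nu^2)/3$, and

$$
W_-=\Big(\frac{\sinh\xi}{\xi}\Big)^{\nu-1/2}\sqrt{\cosh\xi}\;\mathcal K(p\xi).
$$

It is admissible, with $\beta_W=C(p/2)^{2\nu}$. For any $W$, the substitution $Z=W\sinh^{1/2-\nu}\xi\,\cosh^{-1/2}\xi$ gives

$$
\cosh^2\xi\;\frac{\mathcal DW}{W}=\frac{Z_{\xi\xi}}{Z}-\frac{\nu^2-1/4}{\sinh^2\xi}-\nu^2+\frac{3}{4\cosh^2\xi}.
$$

For $W_-$ we have $Z_{\xi\xi}/Z=p^2+(\nu^2-\frac14)/\xi^2$. With $d=\xi^{-2}-\sinh^{-2}\xi$, it follows that

$$
\cosh^2\xi\,\Big(\frac{\mathcal DW_-}{W_-}-Q\Big)=\big(s^2+\tfrac14\big)\tanh^2\xi-\big(\nu^2-\tfrac14\big)\big(\tfrac13-d\big).
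$$

The Taylor series of $\sinh^2\xi$ gives $\xi^4/3\le\sinh^2\xi-\xi^2\le\xi^2\sinh^2\xi/3$. Hence $0\le\frac13-d\le\frac13\tanh^2\xi$. Since $\nu^2-\frac14<\frac34$, the right side above is nonnegative. Lemma 2 yields, with $\xi$ evaluated at $z_0$,

$$
\Lambda\ge(\xi\coth\xi)^{\nu+1/2}\,(\cosh\xi)^{\nu}\,\Lambda_{\rm BO}(p\xi). \tag{8}
$$

**A one-parameter family.** For $0<\sigma<1$, put

$$
\zeta=\frac{z}{\sqrt{1+\sigma z^2}},\qquad T=\sigma\zeta^2\in(0,1),\qquad p^2=k_0^2-2\sigma(1-\nu^2),\qquad W_\sigma=e^{(1+\nu)T/2}\,\mathcal K(p\zeta).
$$

If $p^2>0$, this function is admissible, with $\beta_W=C(p/2)^{2\nu}$. The chain rule gives $\mathcal D=(1-T)^2[(1-T)\mathcal D_\zeta-2(1+\nu)\sigma\zeta\partial_\zeta]$, where $\mathcal D_\zeta$ is the operator of Eq. (2) in the variable $\zeta$. Therefore

$$
\frac{\mathcal DW_\sigma}{W_\sigma}=(1-T)^2\Big\{(1-T)k_0^2-\sigma(1+\nu)T\big[(1+\nu)(1+T)-2\eta(p\zeta)\big]\Big\}. \tag{9}
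$$

At $z=z_0$,

$$
\Lambda[W_\sigma]=e^{(1+\nu)T/2}\big[1+(1-\sigma)\zeta^2\big]^\nu\Lambda_{\rm BO}(p\zeta),\qquad \frac1{\zeta^2}=\mathcal M-\frac12+\sigma+\frac1{16\mathcal M}. \tag{10}
$$

The choice $\sigma=3/4$ gives an upper comparison function. To see this, use

$$Q\ge \frac{k_0^2}{(1+z^2)^2}=\frac{k_0^2(1-T)^2}{(1+T/3)^2},$$

and write $(1+T/3)^{-2}-(1-T)=Tu$, with $u=(3+5T+T^2)/(3+T)^2$. By Eq. (9), $Q-\mathcal DW_\sigma/W_\sigma$ is at least $\sigma T(1-T)^2$ times

$$
\big[p^2/\sigma+2(1-\nu^2)\big]u+(1+\nu)^2(1+T)-2(1+\nu)\eta(p\zeta). \tag{11}
$$

Lemma 1(b) gives $\eta(x)\le x+(\frac12-\nu)_+$. We also have $2(1+\nu)p\zeta\le up^2/\sigma+(1+\nu)^2T/u$. Expression (11) is therefore at least

$$
(1+\nu)\big[2(1-\nu)u+(1+\nu)r-(1-2\nu)_+\big],\qquad r=1+T-\frac Tu=\frac{3-T}{3+5T+T^2}.
$$

This is nonnegative, because $r>0$ and $1-2u=(3-4T-T^2)/(3+T)^2\le r$. Lemma 2 and Eq. (10) now give

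$$
\ln\Lambda\le\Big(\frac38+\frac{5\nu}8\Big)\zeta^2+\ln\Lambda_{\rm BO}(p\zeta),\qquad p^2=k^2-\frac{1-\nu^2}{2}. \tag{12}
$$

## 3 Analytical Results

### 3.1 Scale Parameter

**Theorem 1.** Let $2<D<4$, and let the masses and $L$ be arbitrary. Whenever the Efimov effect occurs,

$$
-\frac{1-\nu^2}{3}<s_0^2-s_{\rm BO}^2<1 . \tag{13}
$$

The effect occurs if $s_{\rm BO}^2\ge(1-\nu^2)/3$, and it is absent if $s_{\rm BO}^2\le-1$.

*Proof.* Since $\Lambda$ decreases with $s$, it suffices to prove two statements for $s\ge0$:

- (i) $\Lambda>1$ if $k^2\le\mathcal Mg-(1-\nu^2)/3$;
- (ii) $\Lambda<1$ if $k^2\ge\mathcal Mg+1$.

*Statement (i).* In Eq. (8) we have $\frac13<p^2\le\mathcal Mg<\frac49\mathcal M$. Hence $t=\tanh(\xi/2)=\tan(\alpha_0/2)$ satisfies $t^2=1/(4\mathcal M)<\frac13$. Put $\lambda=\operatorname{artanh}(t)/t$. Then

$$
p\xi\le\kappa\lambda,\qquad \xi\coth\xi=\lambda(1+t^2),\qquad \cosh\xi\ge\lambda,\qquad \lambda-1\le\frac{t^2}{3(1-t^2)}\le\frac{t^2}2 .
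$$

Lemma 1(b) gives $-\ln\Lambda_{\rm BO}(\kappa\lambda)\le\kappa(\lambda-1)+(2\nu+\frac12)\ln\lambda$. The terms in $\ln\lambda$ cancel in Eq. (8), leaving

$$
\ln\Lambda\ge\tfrac12\ln(1+t^2)-\kappa(\lambda-1)\ge\tfrac5{12}t^2-\tfrac13t^2>0 .
$$

*Statement (ii) for $\mathcal M\le1$.* Here $\sin^2\alpha_0\ge16/25$ and $Q\ge(2-\nu^2)/(1+z^2)^2$. The last expression is $Q$ for $L=0$ and $s^2=1-\nu^2$. By Lemma 2, it is enough to treat that case.

For $L=0$, comparing ratios of successive coefficients shows that ${}_2F_1(b,\bar b;1+\nu;x)\le(1-x)^{-a}$, with $a=|b|^2/(1+\nu)$. Since $\nu+a=(2+4\nu+3\nu^2)/(4+4\nu)\le9/8$, Eq. (4) gives

$$
\Lambda\le\Big(\frac{25}{16}\Big)^{9/8}\frac{\sin\pi\nu}{\cosh\big(\frac\pi2\sqrt{1-\nu^2}\big)}\le\frac{6.64\,\nu(1-\nu)}{1+1.23(1-\nu^2)}<1 .
$$

We used $\sin\pi\nu\le4\nu(1-\nu)$. The last step holds because $5.41\nu^2-6.64\nu+2.23$ has no real zero.

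*Statement (ii) for $\mathcal M\ge1$.* For $\sigma=3/4$, Eq. (10) gives $\zeta^2\le16/21$ and $\mathcal M\ge\zeta^{-2}-5/16$. Thus

$$
p^2\zeta^2\ge g+\zeta^2\Big(\frac{1+\nu^2}{2}-\frac{5g}{16}\Big).
$$

Insert this in Eq. (12). By Lemma 1(a), the resulting bound is convex in $\zeta^2$, and it vanishes at $\zeta=0$. It is therefore enough to show that it is negative at $\zeta^2=16/21$, that is,

$$
-\ln\Lambda_{\rm BO}(x_1)>\frac27+\frac{10\nu}{21},\qquad x_1^2=\frac{16}{21}\Big(\kappa^2+\frac{1+\nu^2}2\Big). \tag{14}
$$

For $\nu\le\frac14$, use $x_1^2\ge8/21$, $K_\nu\le K_{1/2}$ and $|\Gamma(-\nu)|\ge4$ in Eq. (5). This gives $\Lambda_{\rm BO}(x_1)<0.58$. The left side of Eq. (14) then exceeds $0.54$, while the right side is below $0.41$.

For larger $\nu$, Lemma 1(b) bounds the left side from below by

$$x_1-\kappa+\min\big(2\nu,\nu+\tfrac12\big)\ln(x_1/\kappa).$$

This expression decreases with $\kappa$, so we may replace $\kappa$ by its upper bound from Lemma 1(c).

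- For $\frac14\le\nu\le\frac12$, take $\kappa=0.568$. Then $x_1>0.8065$, and the expression exceeds $0.238+0.70\nu$.
- For $\nu\ge\frac12$, take $\kappa=2/3$. Convexity of $x_1$ in $\nu$ gives $x_1\ge\sqrt{22/27}+0.21(\nu-\frac12)$, and the expression exceeds $0.539+0.51(\nu-\frac12)$.

Each of these bounds exceeds the right side of Eq. (14) on its interval. ∎

The error in $s_0^2$ is thus smaller than one, although $s_0^2$ itself grows linearly with $m_A/m_B$. As a check, at the fermionic threshold $D=3$, $L=1$, $m_A/m_B=13.607$ [2], one has $s_0=0$ and $s_{\rm BO}^2\approx0.019$. The next result shows that the error does not tend to zero.

**Theorem 2.** Fix $D$ and write $h=h(\kappa)$. As $\mathcal M\to\infty$, uniformly over all $L$ that support the Efimov effect,

$$
s_0^2-s_{\rm BO}^2=\delta_0-\delta_1\frac{\ell^2}{\mathcal Mg}+O(\mathcal M^{-1}), \tag{15}
$$

$$
\delta_0=\frac{1-\nu^2}{3}+\frac g6+\frac{2(1+2\nu)g}{3h},\qquad
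\delta_1=\frac{2(1-\nu^2)}{3}+\frac g3+\frac{(1-\nu)g}{3h}.
$$

*Proof.* Take $s=s_0$. Theorem 1 gives $k^2=\mathcal Mg+O(1)$, so $kz_0$ is bounded. Let $\theta=\ell^2/k^2\in(0,1]$, and choose $\sigma=(2-\theta)/3$. Then $p^2=k^2+(1-\nu^2)(2\theta-1)/3$.

By Eqs. (2) and (9), both $Q$ and $\mathcal DW_\sigma/W_\sigma$ equal

$$k_0^2(1-3\sigma z^2)+O(z^2+k^2z^4)$$

on $[0,z_0]$. Their difference is therefore $O(z_0^2)$. Stirling's expansion, which is uniform in the argument of $\ell+is$, gives

$$
\ln\frac\beta C=\nu\ln\frac{k^2}4+\frac{\nu(1-\nu^2)}3\operatorname{Re}\frac1{(\ell+is)^2}+O(k^{-4})=\nu\ln\frac{p^2}4+O(k^{-4}).
$$

Hence $\beta/\beta_W=1+O(z_0^4)$, and Eq. (7) gives $J=O(z_0^{4-2\nu})$ on $[0,z_0]$. On this interval $w\ge W_-$ is bounded away from zero, so $W_\sigma/w=1+O(z_0^4)$. It follows that $\Lambda[W_\sigma]=1+O(\mathcal M^{-2})$.

Expanding Eq. (10) around $p\zeta=\kappa$, we find

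$$
p^2=\frac g{\zeta^2}+\frac gh\big[2\nu+(1-\nu)\sigma\big]+O(\mathcal M^{-1}).
$$

Substituting the expressions for $p^2$ and $\zeta^{-2}$ gives

$$
k^2-\mathcal Mg=(2\sigma-1)\Big(1-\nu^2+\frac g2\Big)+\frac gh\big[2\nu+(1-\nu)\sigma\big]+O(\mathcal M^{-1}).
$$

The right side is $\delta_0-\theta\delta_1+O(\mathcal M^{-1})$, and $\theta=\ell^2/(\mathcal Mg)+O(\mathcal M^{-1})$. ∎

Since $\delta_0>0$, the BO approximation underestimates $s_0$ at large mass imbalance for every fixed $D$ and $L$. In three dimensions $\kappa=e^{-\kappa}$ and $h=1+\kappa$, so $\delta_0\approx0.5773$ and $\delta_1\approx0.6414$. The upper constant in Eq. (13) therefore cannot be lowered below $0.577$. The endpoints $\theta\to0$ and $\theta\to1$ at $D=3$ are the two limits treated in Ref. [11].

**Theorem 3.** For fixed $D$ and $L$, the quantity $s_0^2/\mathcal M$ has a complete asymptotic expansion in powers of $m_B/m_A$. Its radius of convergence is positive if and only if $D=3$.

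*Proof.* We may expand in $v=z_0^2=2m_B/m_A+(m_B/m_A)^2$, and study $X=k^2v$ instead of $s_0^2/\mathcal M$. By Eq. (3), the condition $\Lambda=1$ reads

$$
\beta z_0^{2\nu}\big[U_2+(1+z_0^2)^{-\nu}\big]=U_1 . \tag{16}
$$

In the variable $z/z_0\in[0,1]$, Eq. (2) has the coefficient $vQ$, which is analytic in $(X,v)$ near $(g,0)$. So are $U_1(z_0)$ and $U_2(z_0)$, and at $v=0$ they reduce to $P(\sqrt X)$ and $N(\sqrt X)$.

Writing $\beta=C(k/2)^{2\nu}E(k^{-2})$, we turn Eq. (16) into

$$
E(v/X)=H(X,v),\qquad H(X,0)=1+\frac{\Lambda_{\rm BO}(\sqrt X)-1}{1+N(\sqrt X)},
$$

with $H$ analytic, $H(g,0)=1$ and $\partial_XH(g,0)\ne0$. Stirling's formula gives an asymptotic series $\hat E=1+\cdots$ for $E$. Since $X\to g$ by Theorem 1, solving order by order gives an asymptotic series $\hat X(v)$ for $X$.

If $\hat E$ converges, so does $\hat X$, by the analytic implicit function theorem. Conversely, if $\hat X$ converges, then $v\mapsto v/\hat X(v)$ is analytically invertible, and $\hat E(v/\hat X)=H(\hat X,v)$ shows that $\hat E$ converges.

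The change of variable from $k^{-2}$ to $s^{-2}$ is analytic and invertible. Thus $\hat E$ converges exactly when the following series does, where $a=(L+1)/2$:

$$
\ln\frac{\beta}{C(s/2)^{2\nu}}\sim-\sum_{j\ge1}(-1)^j\,\frac{B_{2j+1}(a+\nu)-B_{2j+1}(a)}{j(2j+1)}\Big(\frac2s\Big)^{2j}.
$$

For fixed $x$, the Bernoulli polynomials satisfy [15, §24.11]

$$B_{2j+1}(x)=(-1)^{j+1}\frac{2\,(2j+1)!}{(2\pi)^{2j+1}}\big[\sin2\pi x+o(1)\big].$$

Now $\sin2\pi(a+\nu)-\sin2\pi a=\pm\sin2\pi\nu$. The coefficients therefore grow factorially unless $\nu=\frac12$.

For $\nu=\frac12$, both arguments are integers or half-integers. The identities $B_{2j+1}(0)=B_{2j+1}(\frac12)=0$ and $B_n(x+1)-B_n(x)=nx^{n-1}$ then show that the coefficients grow at most geometrically. ∎

### 3.2 Critical Dimension

Let $D_c$ and $D_c^{\rm BO}$ be the infima of the dimensions in which the two methods give an Efimov effect for $L=0$. It is known that the critical mass ratio diverges as $D\to2$ [6]. In this limit both methods can be solved explicitly.

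**Theorem 4.** Let $D\to2$ with $L$ fixed, and adjust the mass ratio to keep the root $s_0\ge0$ fixed. Then

$$
s_{\rm BO}^2\to4\exp\Big[2\operatorname{Re}\psi\Big(\frac{L+1+is_0}{2}\Big)\Big]-L^2 . \tag{17}
$$

For $L=0$, the ratio of the BO critical mass ratio to the exact one is $e^{2\gamma}(D-2)^2[1+o(1)]$. As $n=\log_2(m_A/m_B)\to\infty$,

$$
\frac2{D_c-2}=n+3+o(1),\qquad \frac2{D_c^{\rm BO}-2}=n+2\log_2n+1-\frac{2\gamma}{\ln2}+o(1). \tag{18}
$$

*Proof.* By Eq. (4), $\Lambda\to0$ as $\nu\to0$ at fixed masses, while $\Lambda\to\infty$ as $\mathcal M\to\infty$ at fixed $\nu$. For small $\nu$ there is thus a unique mass ratio with $\Lambda(s_0)=1$, and $z_0\to0$.

In Eq. (16), $U_{1,2}=1+O(z_0^2)$ uniformly for $\nu\le\frac12$. Hence $2\beta z_0^{2\nu}=1+O(z_0^2)$. Since $\beta\to1$, $z_0$ is exponentially small in $1/\nu$, and we may raise this relation to the power $1/\nu$. The same argument applies to the BO condition $C(\kappa/2)^{2\nu}(1+N)=P$. Using $C^{1/\nu}\to e^{2\gamma}$, we obtain

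$$
\mathcal M\sim z_0^{-2}\sim2^{1/\nu}e^{2\gamma+2\operatorname{Re}\psi(b)},\qquad g\sim4e^{-2\gamma}\,2^{-1/\nu}.
$$

Their product gives Eq. (17).

For $L=s_0=0$ we have $\psi(\frac12)=-\gamma-2\ln2$, so the two thresholds are

$$
\mathcal M_c\sim\frac{2^{1/\nu}}{16},\qquad \mathcal M_c^{\rm BO}=\frac{\nu^2}{g}\sim\frac{e^{2\gamma}\nu^2\,2^{1/\nu}}{4}.
$$

This proves the statement about their ratio.

In any fixed dimension, both methods give an Efimov effect for large $\mathcal M$, by Theorem 1 and Eq. (6). Both critical dimensions therefore tend to 2. By continuity they satisfy $\mathcal M=\mathcal M_c$ and $\mathcal M=\mathcal M_c^{\rm BO}$, respectively. Taking logarithms gives Eq. (18). ∎

The relative BO error in $D_c-2$ decays only as $2\log_2n/n$. Even an extreme mass imbalance therefore leaves a substantial error.

At the exact $s$-wave threshold, $s_{\rm BO}^2\to e^{-2\gamma}/4>0$. For large mass imbalance, $s_0^2-s_{\rm BO}^2$ is thus negative near $D_c$ and positive at $D=3$, which accounts for the crossing observed in Ref. [10].

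Finally, let $s_0\to0$ and then $L\to\infty$ in Eq. (17). Since $e^{2\psi(x+1/2)}=x^2+\frac1{12}+o(1)$, the difference $s_0^2-s_{\rm BO}^2$ tends to $-\frac13$. The universal lower constant $-\frac13$ is therefore optimal.

### 3.3 Wave Function

Take $L=0$, and compare the two states at the same binding energy. Let $\mathbf r$ be the position of the light atom relative to the midpoint of the heavy atoms, and define

$$
\mathbf y=\frac{\mathbf r}{R},\qquad y_\pm=\Big|\mathbf y\pm\frac{\hat{\mathbf R}}2\Big|,\qquad \tau=\mathcal M^{-1/2},\qquad \lambda=\sqrt{1+\tau^2y^2}.
$$

The hyperradius is $\lambda R$, and the two hyperangles satisfy $\sin\alpha_\pm=\tau y_\pm/(\lambda\sqrt{1+\tau^2/4})$. Up to normalization,

$$
\Psi=R^{1-D}\lambda^{-1}K_{is_0}(q\lambda R)\,\varphi(\mathbf y),\qquad \varphi=\sum_\pm y_\pm^{-2\nu}\,w(\tan\alpha_\pm),
$$

$$
\Psi_{\rm BO}=R^{1-D}K_{is_{\rm BO}}(qR)\,\varphi_0(\mathbf y),\qquad \varphi_0=\sum_\pm y_\pm^{-2\nu}\,\mathcal K(\kappa y_\pm).
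$$

Here the light-atom state is normalized at each $R$. It is left unnormalized in Eq. (25) of Ref. [10], which therefore differs from ours by a power of $R$. For noninteger $D$, $d^Dy$ means $y^{D-1}\sin^{D-2}\vartheta\,dy\,d\vartheta$, with $\vartheta$ the angle between $\mathbf r$ and $\mathbf R$. Averages $\langle y^j\rangle$ are taken with the normalized weight $\varphi_0^2\,d^Dy$.

**Theorem 5.** For fixed $D$ and normalized states,

$$
1-|\langle\Psi,\Psi_{\rm BO}\rangle|^2=\frac{c(D)}{\mathcal M}+O(\mathcal M^{-3/2}),\qquad
c(D)=\frac{\pi^2\delta_0^2}{48g}-\frac{\delta_0\langle y^2\rangle}{4}+\frac{g\langle y^4\rangle}{12}>0 . \tag{19}
$$

*Proof.* After removing the factor $R^{1-D}$, the measure is $R\,dR\,d^Dy$. We set $q=1$. Let $e_s$ be $K_{is}$ normalized in $L^2(R\,dR)$, and let $\mathcal G=R\partial_R+1$, which generates the unitary dilations. Then

$$\Psi=f\,e^{\mathcal G\ln\lambda}e_{s_0},\qquad \Psi_{\rm BO}=f_0\,e_{s_{\rm BO}},$$

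where $f$ and $f_0$ are the normalized multiples of $\lambda^{-2}\varphi$ and $\varphi_0$.

*The light-atom factor.* We have $W_-\le w\le W_{3/4}$, and both comparison functions have $p\tau=\kappa+O(\tau^2)$. For $y\le\tau^{-1/2}$, their variables $\xi$ and $\zeta$ equal $\tau y_\pm[1+O(\tau^2(1+y^2))]$, and their prefactors equal $1+O(\tau^2(1+y^2))$. Since $x\mathcal K'(x)$ decays exponentially,

$$w(\tan\alpha_\pm)-\mathcal K(\kappa y_\pm)=O\big(\tau^2(1+y^2)e^{-\kappa y/4}\big).$$

For $y>\tau^{-1/2}$, the bound $w\le W_{3/4}$ makes $w$ exponentially small in $\tau^{-1/2}$, while $\int_{y>1}\lambda^{-4}y^{-4\nu}d^Dy=O(\tau^{-4})$. The singularities $y_\pm^{-2\nu}$ are square integrable because $\nu<1$. Hence $\|f-f_0\|=O(\tau^2)$.

*The radial factor.* Write $s=s_0$ and $s'=s_{\rm BO}$. Theorem 2 gives

$$s^2-s'^2=\delta_0+O(\tau^2),\qquad s=\kappa/\tau+O(\tau).$$

With $S(x)=\pi x/\sinh\pi x$, the integral 6.576.4 of Ref. [16] gives

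$$
\langle e_s,e_{s'}\rangle=\frac{S\big(\frac{s+s'}2\big)S\big(\frac{s-s'}2\big)}{\sqrt{S(s)S(s')}}=1-\frac{\pi^2\delta_0^2\tau^2}{96g}+O(\tau^4),
$$

as well as $\|Re_s\|^2=\frac23(1+s^2)$ and $\|R^2e_s\|=O(s^2)$. Bessel's equation $(R\partial_R)^2e_s=(R^2-s^2)e_s$ and integration by parts then give

$$
\langle\mathcal Ge_s,e_{s'}\rangle=\frac{s^2-s'^2}4\langle e_s,e_{s'}\rangle,\qquad \|\mathcal Ge_s\|^2=\frac{1+s^2}3,\qquad \|\mathcal G^2e_s\|=O(s^2).
$$

Let $F(t)=\langle e^{t\mathcal G}e_s,e_{s'}\rangle$. Since $\|e_s-e_{s'}\|=O(\tau)$, we have $F''(0)=-s^2/3+O(\tau^{-1})$. Moreover, $|F'''|\le\|\mathcal G^2e_s\|\,\|\mathcal Ge_{s'}\|=O(\tau^{-3})$. Taylor's formula, with $0\le\ln\lambda\le\tau^2y^2/2$ and $\ln\lambda=\tau^2y^2/2+O(\tau^4y^4)$, gives

$$
1-F(\ln\lambda)=\tau^2\Big(\frac{\pi^2\delta_0^2}{96g}-\frac{\delta_0y^2}8+\frac{gy^4}{24}\Big)+O\big(\tau^3(1+y^6)\big).
$$

*The overlap.* We have the identity

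$$
1-\langle\Psi,\Psi_{\rm BO}\rangle=\int f_0^2(1-F)\,d^Dy+\tfrac12\|f-f_0\|^2+\int(f-f_0)f_0(1-F)\,d^Dy .
$$

The last two terms are $O(\tau^4)$, and the first is $c(D)\tau^2/2+O(\tau^3)$. This proves the expansion in Eq. (19). Finally, $\langle y^4\rangle\ge\langle y^2\rangle^2$, and the resulting quadratic in $\langle y^2\rangle$ has discriminant $\delta_0^2(9-\pi^2)/144<0$. Hence $c(D)>0$. ∎

## 4 Conclusion

For the zero-range $AAB$ system at unitarity, the BO value of $s_0^2$ differs from the exact one by less than one, for all masses, all angular momenta with an Efimov effect and all $2<D<4$. The lower bound $-1/3$ is optimal. We have not determined the optimal upper constant, which lies between $0.577$ and $1$.

At fixed dimension and large mass imbalance, Eq. (15) reduces the error in $s_0^2$ to order $m_B/m_A$, uniformly in $L$. The infidelity of the $s$-wave BO state is exactly of that order. Further corrections form a convergent series only in three dimensions.

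Near the critical dimension, a bounded error in $s_0^2$ is enough to move the threshold considerably. As $D\to2$, the BO approximation underestimates the critical mass ratio by a factor that grows as $(D-2)^{-2}$. The exact condition, Eq. (4), should therefore be used to locate the point at which confinement destroys the Efimov effect.
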